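# Optimal height bounds for equations over multiplicative groups in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $G$ be a finitely generated multiplicative group in a function field of positive characteristic, and let $V$ be a linear variety of dimension $m$. Derksen and Masser described the points of $V$ over $G$ by finitely many generators. They bounded the heights of these by powers of the height $h(V)$ and the regulator $R(G)$, with exponents exponential in $m$. We obtain the bound $h(V)R(G)^m$ and show that it is best possible. For arbitrary subvarieties of $\mathbf G_{\rm m}^n$, and for the full division group of $G$, we obtain the corresponding bound with $R(G)^{2m}$. This too is best possible.*

2020 MSC codes. 11D04, 11D72, 11G35, 11G50, 14G17.

## 1. Introduction

In 2012 Derksen and Masser [DM] published an effective solution of linear equations over finitely generated groups in positive characteristic, with explicit estimates. In this paper we find the true order of magnitude of those estimates. We also remove the assumptions that the equations are linear and that the group is finitely generated.

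Let $K$ be finitely generated and transcendental over $\mathbf F_p$, with a fixed separable transcendence basis. Write $k=\overline{\mathbf F_p}$ and $\mathbf F=K\cap k$, and call a point *constant* if it is defined over $k$. Let $G\subset K^*$ be finitely generated of rank $r$, and let $\sqrt G$ be its radical in $K$. The height $h$ and the regulator $R(G)$ are recalled in section 2. The field enters our estimates only through two effective positive integers $d,\kappa$, both equal to 1 for a field of rational functions.

All our varieties lie in $\mathbf G_{\rm m}^n$, and $V(G)$ means $V\cap G^n$. Because of Frobenius, solutions come in families
$$(\pi_0,\pi_1,\dots,\pi_s)_q=\{\pi_0\pi_1^{q^{l_1}}\cdots\pi_s^{q^{l_s}}:\ l_1,\dots,l_s\ge0\},$$
where $q$ is a power of $p$.

**Theorem A** ([DM], Theorem 2 and (12.10)). *Let $V$ be linear of dimension $m$ over $K$, and put $H=\max\{1,h(V)\}$. For a suitable $q$, the set $V(G)$ is an effectively computable finite union of sets $(\pi_0,\dots,\pi_s)_qA(G)$, with $s\le n-1$, points $\pi_i$ over $\sqrt G$, and linear subtori $A$. One can take*
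$$h(\pi_i)\le c\,\big(q^2R(G)^{6n+2}\big)^{(\eta-1)/(2n-1)}H^{\eta},\qquad \eta=(2n)^{m+1},$$
*with $c$ depending only on $n,r,d$.*

Our first result is the following.

**Theorem 1.** *Let $V,m,H$ be as in Theorem A. Let $q>1$ be any power of $|\mathbf F|$ congruent to 1 modulo the prime-to-$p$ part of the exponent of $\sqrt G/G$. Then $V(G)$ is an effectively computable finite union of sets $(\pi_0,\dots,\pi_s)_qA(G)$, with points $\pi_i$ over $\sqrt G$ and linear subtori $A$, such that $s+\dim A\le m$ and*
$$h(\pi_0)\le c\,H\,R(G)^m,\qquad h(\pi_i)\le c\,(q/p)\,R(G)^m\quad(i=1,\dots,s).\tag{1.1}$$
*Here $c$ is effective and depends only on $n,r,d,\kappa$.*

The $q$ used in [DM] is admissible. For one equation in three unknowns, $H^{216}R(G)^{860}$ becomes $HR(G)^2$. The bound for $\pi_1,\dots,\pi_s$ no longer involves $H$, and the bound for $\pi_0$ no longer involves $q$. An example at the end of section 9 of [DM] shows the need for the factor $q/p$.

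Now let $V$ be arbitrary, and let $\hat G$ be the group of all elements of $\overline K^*$ with a positive power in $G$. Every subgroup of finite rank of a torus in characteristic $p$ lies in some $\hat G^n$. For a point $z$, let $Z(z)$ be the smallest variety over $k$ containing $z$. It is irreducible, and it is stable under a suitable power of Frobenius. Write $p^{\mathbf Z}$ for the set of all integral powers of $p$, negative ones included.

**Theorem 2.** *Let $V$ have dimension $m$. Suppose it is defined by polynomials over $K$ of degree at most $D$, whose coefficients together have projective height at most $H$, where $D,H\ge1$. Put*
$$M=(n+1)(2nD^n)^n,\qquad B=12\kappa M^4R(G)^2.$$
*Then every $x$ in $V(\hat G)$ has the form $x=\pi_0\pi_1^{q_1}\cdots\pi_s^{q_s}\sigma$, with $\pi_i\in\hat G^n$, $q_i\in p^{\mathbf Z}$ and $\sigma\in A(\hat G)$, such that the following hold.*

*(a) $A$ is the identity component of a group defined by equalities between monomials of degree at most $D$. We have $m_0=m-s-\dim A\ge0$ and*
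$$\pi_0Z(\pi_1^{q_1})\cdots Z(\pi_s^{q_s})A\subset V.$$

*(b) $h(\pi_0)\le dM^2HB^{m_0}$, and $h(\pi_i)\le dM^2B^{m_0+1}$ for $i\ge1$.*

*(c) Each $\pi_i$ has a positive power $\pi_i^{N_i}$ defined over $kK$, with $N_0\le MB^{m_0+1}$ and $N_i\le M$ for $i\ge1$.*

*If $D=1$, then $N_i=1$ for $i\ge1$, and in (b) we may replace $B$ by $cR(G)$ with $c=c(n,r,d,\kappa)$.*

Thus all the heights are $O(HR(G)^{2m})$. The implied constant is polynomial in $D$ and does not involve $p$ or $r$.

**Corollary.** *For some $f\geq1$, the set $V(\hat G)$ is an effectively computable finite union of sets*
$$\{\zeta\pi_0\pi_1^{p^{l_1}}\cdots\pi_s^{p^{l_s}}\sigma:\ \zeta\in Y(k),\ l_i\in j_i+f\mathbf Z,\ \sigma\in A(\hat G)\},$$
*with varieties $Y$ over $k$, integers $j_i$, and $\pi_i,A$ subject to the bounds of Theorem 2.*

To state the limitations, call $x\in V$ *rigid* if there is no non-constant $z\in\hat G^n$ with $xz^{-1}Z(z)\subset V$. We will check in section 9 that a rigid point forces $h(\pi_0)=h(x)$ in any description of the above kinds.

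**Theorem 3.** *Let $K=\mathbf F_{p^2}(t)$ and $m\ge1$. In each case below there are groups $G=\sqrt G$ of rank 3 with $R(G)$ arbitrarily large. For each of these groups there are $m$-dimensional $V$, with equations of arbitrarily large height $H$, and rigid points $x\in V(G)$, such that:*

*(a) $V$ is a hyperplane and $h(x)\ge H(R(G)/3)^m$;*

*(b) $n=3m$, $D=2$ and $h(x)\ge H(R(G)/3)^{2m}$.*

So the exponents of $H$ and $R(G)$ are simultaneously optimal in both theorems. We make no such claim for the dependence on $n$ and $D$.

The qualitative structure is known. After the work of Hrushovski [Hr], it was found by Moosa and Scanlon [MS] for finitely generated groups and by Ghioca and Moosa [GM] for division groups. Adamczewski and Bell [AB] and Bell, Ghioca and Moosa [BGM] gave effective descriptions by automata in the finitely generated case, the latter for all commutative algebraic groups over finite fields. For the equation $x+y+z=1$ in $S$-units of a global function field, Koymans and Pagano [KP] obtained height bounds quadratic in the degree of $S$. What is new here is the estimates and their optimality.

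Differentiation is the basic tool in [Ma], [Hr] and [DM], and we use divided derivatives of all orders. They cut out a descending chain of varieties through a given solution, with heights growing only linearly in the order. A multiplicity argument, of the kind used in Nesterenko's zero estimates [N], shows that a component which persists for long enough is isotrivial. Our Lemma 4.1 develops Lemmas 4.5 and 7.2 of [DM]. Each drop in dimension costs a factor $R(G)^2$. For linear varieties a drop by exactly one turns out to cost only $R(G)$.

Sections 2 and 3 concern heights, regulators and derivatives, and section 4 contains the criterion for isotriviality. The main estimate is proved in section 5 and refined for linear varieties in section 6. Section 7 controls inseparability. We deduce Theorems 1 and 2 in section 8 and prove Theorem 3 in section 9.

## 2. Heights and regulators

Put $L=kK$. Let $L_s$ be its separable closure and $E$ its perfect closure. Let $t_1,\dots,t_b$ be the transcendence basis, and put $d=[L:k(t_1,\dots,t_b)]$.

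The places $w$ of $L$ are the extensions of the valuations of $k(t_1,\dots,t_b)$ given by irreducible polynomials (the finite places) and by total degree. We normalize $\operatorname{ord}_w$ to have value group $\mathbf Z$ on $L$, and extend it to $E$. Let $\deg w$ be the residue degree, multiplied for finite $w$ by the degree of the polynomial below. Then $\sum_w\deg w\operatorname{ord}_wa=0$ for $a\in E^*$. For a set $S$ of places put $\deg S=\sum_{w\in S}\deg w$.

The projective height of $(a_0,\dots,a_l)$ is $-\sum_w\deg w\min_i\operatorname{ord}_wa_i$, and $h(x)$ is the projective height of $(1,x)$. These extend to $\overline K$ with the same normalization. The height of a collection of polynomials is the projective height of all their coefficients together. The height of an equidimensional variety is that of its Chow form. For linear varieties this is the Grassmannian height of [DM].

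We need the standard Bézout inequalities (compare [P]). Throughout, $M$ is as in Theorem 2.

**Lemma 2.1.** *Let $\mathfrak a\subset E[X_1^{\pm1},\dots,X_n^{\pm1}]$ be generated by a collection of polynomials of degree at most $D$ and height at most $H$. Let $\mathfrak p$ be a minimal prime over $\mathfrak a$, with variety $W$. Then $\deg W\le D^n$ and $h(W)\le MH$. In the local ring at $\mathfrak p$ we have $\mathfrak p^{D^n}\subset\mathfrak a$.*

*Proof.* Let $l$ be the codimension of $W$. As $k$ is infinite, some $k$-linear combinations $F_1,\dots,F_l$ of the generators form a system of parameters at $\mathfrak p$. Intersect them successively, discarding components that do not contain $W$. For a proper intersection of a cycle $Y$ with $F$ we have
$$\deg(Y\cdot F)\le D\deg Y,\qquad h(Y\cdot F)\le Dh(Y)+h(F)\deg Y.$$
The second inequality follows from the Poisson product formula for Chow forms and Gauss's Lemma. Hence $h(W)\le lD^{l-1}H$. Also $\deg W$ times the length of the local ring modulo $(F_1,\dots,F_l)$ is at most $D^l$. This gives the other two assertions. ∎

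For $a\in E^*$ put $\mathcal L(a)=(\deg w\operatorname{ord}_wa)_w$. This vanishes only for $a\in k^*$, and its Euclidean length is at most $2h(a)$. For finitely generated $G\subset L^*$, the regulator $R(G)\ge1$ is the determinant of the integer lattice $\mathcal L(G)$, taken to be 1 in rank zero. In [DM] the places of $K$ are used instead. Splitting places can only shorten vectors, so our regulator is at most theirs, and our upper bounds hold for both.

Let $S(G)$ be the set of places at which some element of $G$ is not a unit.

**Lemma 2.2.** *We have $\deg S(G)\le2R(G)^2$.*

*Proof.* Assume $r\ge1$ and put $S=S(G)$. For a basis $g_1,\dots,g_r$ modulo constants, consider the matrix $(\operatorname{ord}_wg_i)$ with columns indexed by $S$. Let $\mathcal I$ be the set of its column bases. By Cauchy–Binet,
$$R(G)^2\ge\sum_{I\in\mathcal I}\prod_{w\in I}\deg w\ge|\mathcal I|.$$
Fix one basis. No column is zero, so each column outside this basis can be exchanged into it. By the sum formula every column depends on the others, so each column of the basis can be exchanged out. Hence $|\mathcal I|\ge\max\{r,|S|-r\}\ge|S|/2$. Every column lies in some basis, so
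$$\deg S-|S|\le\sum_{I\in\mathcal I}\sum_{w\in I}(\deg w-1)\le\sum_{I\in\mathcal I}\Big(\prod_{w\in I}\deg w-1\Big)\le R(G)^2-|\mathcal I|.$$
The lemma follows. ∎

## 3. Derivatives

There is a unique $k$-algebra homomorphism $T:L_s\to L_s[[\tau_1,\dots,\tau_b]]$ such that $T(t_i)=t_i+\tau_i$ and $T(y)$ has constant term $y$. It takes $L$ into $L[[\tau]]$. Extend it to $\overline K$ by $T(y^{1/p})=T(y)^{1/p}$, and write
$$T(y)=\sum_j(\partial_jy)\tau^j.$$
The multi-indices $j$ have non-negative entries in $\mathbf Z[1/p]$, with bounded denominators in any one series. Write $|j|$ for the sum of the entries. The *order* of a series is the least $|j|$ occurring in it. The usual rule for divided derivatives shows that
$$\partial_i\partial_j\ \text{ is an integer multiple of }\ \partial_{i+j}.\tag{3.1}$$

Define the *level* $\nu(y)$ as the order of $T(y)-y$. It is infinite for $y\in k$. The common kernel of the first derivatives on $L_s$ is $L_s^p$, so for $y\notin k$ the level is the largest $q\in p^{\mathbf Z}$ with $y\in L_s^q$. The elements of level at least $J$ form a field, and $\nu(y^N)\le N\nu(y)$. Since $E\cap L_s^q=L^q$, we have
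$$a\in E,\ \ \nu(a)>h(a)\quad\Longrightarrow\quad a\in k.\tag{3.2}$$
The level of a vector is the least level of its entries. The level of a variety is that of its Chow form, normalized to have one coefficient 1.

**Lemma 3.1.** *(a) The series $\sum_ia_iT(b_i)$ and $\sum_iT(a_i)b_i$ have the same order.*

*(b) Each $g\in\hat G$ is the product of an element of $\hat G\cap E$ and an element of arbitrarily high level.*

*Proof.* For (a) we may raise to a power of $p$ and work in $L_s$. The endomorphism $\sum c_j\tau^j\mapsto\sum T(c_j)(-\tau)^j$ preserves order and takes $y$ to $T(y)$. It takes $T(y)$ to $y$, because it does so for $y=t_1,\dots,t_b$ and $L_s$ is separable.

For (b), choose $N$ prime to $p$ with $g^N\in E$. Then write $1=lN+l'Q$ with $Q$ a large power of $p$, so that $g=g^{lN}g^{l'Q}$. ∎

**Lemma 3.2.** *There are a finite set $S_0$ of places, containing the infinite ones, and integers $\rho_w\ge1$, equal to 1 outside $S_0$, with the following properties. If $y\neq0$ has a positive power in $L$, then $\partial_jy/y\in E$ and*
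$$\operatorname{ord}_w(\partial_jy/y)\ge-\rho_w|j|.$$
*For $w\notin S_0$, the quotient $\partial_jy/y$ is integral at $w$ if that power is a unit at $w$, and $\partial_j$ preserves the elements of $E$ integral at $w$.*

*Proof.* Take a primitive element of $L$ integral over $k[t_1,\dots,t_b]$. Let $S_0$ consist of the infinite places and those dividing its discriminant. For $w\notin S_0$, Hensel's Lemma gives $T(\mathcal O_w)\subset\mathcal O_w[[\tau]]$ for the valuation ring $\mathcal O_w\subset L$.

Every $\mathcal O_w$ is a localization of a finitely generated $k$-algebra. Eisenstein's theorem (that is, Hensel's Lemma after rescaling), applied to the generators, gives $T(\mathcal O_w)\subset\mathcal O_w[[\tau/\varpi^\rho]]$ for a uniformizer $\varpi$ and an effective $\rho\ge0$. Treating units and $\varpi$ separately, we get the assertions for $L$ with $\rho_w=\rho+1$.

Finally, bounds of the form $\operatorname{ord}_wc_j\ge-\rho|j|$ on a series $1+\sum c_j\tau^j$ over $E$ are preserved by taking $p$th roots. By the binomial series they are also preserved by taking roots of order prime to $p$. ∎

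We now define $\kappa=\sum_{w\in S_0}\rho_w\deg w$. For a field of rational functions we can take $S_0=\{\infty\}$ and $\rho_\infty=1$. By Lemma 2.2,
$$\chi(G):=\kappa+\deg S(G)\le3\kappa R(G)^2.\tag{3.3}$$
From now on put $R=R(G)$, $\chi=\chi(G)$ and $\Lambda=6\kappa R^2$, so that $B=2M^4\Lambda$.

Given $x\in\hat G^n$, put $\ell=T(x)/x$ and define a ring homomorphism on Laurent polynomials by
$$\nabla\Big(\sum_ea_eX^e\Big)=\sum_eT(a_e)\ell^eX^e,\qquad \nabla F=\sum_j(\nabla_jF)\tau^j.$$
The $\nabla_j$ preserve polynomials over $E$ of degree at most $D$. With $\partial_j$ acting on coefficients, we have
$$(\nabla_jF)(xX)=\partial_j\big(F(xX)\big).\tag{3.4}$$
So the $\nabla_j$ also obey (3.1), and $F(x)=0$ implies $(\nabla_jF)(x)=0$.

**Lemma 3.3.** *A collection of polynomials $F$ over $E$ of height at most $H$ can be multiplied by an element of $E^*$ so that, for every $J\geq0$, the collection of all $\nabla_jF$ with $|j|\le J$ has height at most $dH+J\chi$.*

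*Proof.* Make one coefficient 1. Let $n_w\in\mathbf Z[1/p]$ be the greatest pole order of a coefficient at $w$. For each finite $w$, multiply by the $n_w$th power of the polynomial below $w$. That polynomial has height at most $d\deg w$. The coefficients are now integral at all finite places, and their vector $a$ has $h(a)\le dH$.

By Lemma 3.2, applying $\nabla_j$ creates no poles outside $S_0\cup S(G)$. At a place of that set it lowers orders by at most $\rho_w|j|$. ∎

## 4. Isotriviality

**Lemma 4.1.** *Let $W$ be irreducible over $E$, with finite stabilizer, degree at most $D^n$ and height at most $\eta$, where $\eta\ge1$. Let $x\in\hat G^n$, and let $q$ be the level of $x^{-1}W$. Then one of the following holds.*

*(i) $W=uZ$ with $Z$ defined over $k$ and $u\in\hat G^n$, where*
$$h(u)\le M\eta,\qquad \nu(x/u)>1,\qquad u^N\in E^n\ \text{ for some }1\le N\le M.$$
*If $D=1$ then $N=1$.*

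*(ii) $q$ is finite, and there is a finitely generated group $G'$ with $G\subset G'\subset L^*$, of rank at most $r+1$, such that $R(G')\le2R\min\{1,M\eta/q\}$. Moreover $q\chi\le M\Lambda\eta$.*

*Proof.* The last inequality in (ii) follows from the one before it. Indeed $\chi\le\chi(G')$, so (3.3) for $G$ and $G'$ gives $\chi\le3\kappa RR(G')$. If $q\le M\eta$ we take $G'=G$. So assume $q>M\eta$.

Let $a_i\in E^*$ be the non-zero coefficients of the normalized Chow form of $W$. Those for $y^{-1}W$ are $a_iy^{e_i}$, for integer vectors $e_i$ of length at most $2nD^n$. Thus $\nu(a_ix^{e_i})\ge q$.

Suppose some $a_i\notin\hat G$. Then $q$ is finite, since $k^*\subset\hat G$. By Lemma 3.1(b) we have $a_ig=y^q$ with $g\in\hat G\cap E$ and $y\in L$. The distance from $\mathcal L(y)$ to the real span of $\mathcal L(G)$ is positive and at most $2\eta/q$. So (ii) holds for the group generated by $G$ and $y$.

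Now suppose all $a_i\in\hat G$. As the stabilizer is finite, we may assume $e_1,\dots,e_n$ independent. Let $N$ be the absolute value of their determinant, so that $N\le\Delta=(2nD^n)^n$. If $D=1$, we choose them among the characters $X_j/X_i$ (with $X_0=1$) belonging to the coefficients of the equations of $W$ in solved form. Any $n$ independent characters of this type form a lattice basis, so then $N=1$.

Choose $u\in\hat G^n$ with $u^{e_l}=a_l^{-1}$ for $l\le n$. Cramer's Rule gives $h(u)\le n^2(2nD^n)^{n-1}\eta\le M\eta$ and $u^N\in E^n$. It also shows that $(x/u)^N$ has level at least $q$, whence $\nu(x/u)\ge q/N>1$.

For any $i$ write $Ne_i=\sum_{l\le n}n_le_l$ with integers $|n_l|\le\Delta$. Then
$$(a_iu^{e_i})^N=a_i^N\prod_la_l^{-n_l}=(a_ix^{e_i})^N\prod_l(a_lx^{e_l})^{-n_l}.$$
This element of $E$ has height at most $M\eta$ and level at least $q$. By (3.2) it is constant. So the Chow form of $u^{-1}W$ is defined over $k$, and (i) holds. ∎

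**Lemma 4.2.** *Let $W,\eta,x$ be as in Lemma 4.1. Suppose that $W$ is a component over $E$ of the zero set of some polynomials $F$ of degree at most $D$. If all their $\nabla_jF$ with $|j|\le M^2\Lambda\eta/\chi$ vanish on $W$, then (i) holds.*

*Proof.* Put $J=M^2\Lambda\eta/\chi$. Let $\mathfrak a$ be the ideal generated by the $F$, and let $\mathfrak p$ be the prime of $W$. Follow $\nabla$ by reduction modulo $\mathfrak p$. This is a homomorphism into series over a domain. Elements of $\mathfrak a$ acquire order greater than $J$, and elements outside $\mathfrak p$ acquire order zero. By the last assertion of Lemma 2.1, elements of $\mathfrak p$ acquire order greater than $J'=J/D^n$.

So $\mathfrak p$ is stable under the $\nabla_j$ with $|j|\le J'$. As $E$ is perfect, $\mathfrak p$ generates the ideal of $W$ over $\overline K$. By (3.4), the ideal of $x^{-1}W$ is stable under the corresponding $\partial_j$. Take a reduced echelon basis for its polynomials up to any given degree. For $0<|j|\le J'$, applying $\partial_j$ to a basis element gives a member of the same space with all pivot entries zero, and so gives zero. Thus the ideal is generated by polynomials whose coefficients have level greater than $J'$.

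Hence $q>J'>M\Lambda\eta/\chi$, which excludes (ii). ∎

## 5. The main estimate

Write $V^\circ$ for the set of points of $V$ that lie on no positive-dimensional coset contained in $V$. Write $\dim_xV$ for the dimension of $V$ at $x$.

**Main Estimate.** *Let $V$ be defined by a collection of polynomials over $E$ of degree at most $D$ and height at most $H$, where $H\ge1$. Let $x\in V^\circ\cap\hat G^n$ and $\dim_xV\le m$. Then there are $u\in\hat G^n$ and $1\le N\le M$ with*
$$uZ(x/u)\subset V,\qquad\nu(x/u)>1,\qquad u^N\in E^n,\qquad h(u)\le dM^2HB^m.$$
*If $D=1$, we can take $N=1$ and replace $B$ by $cR$, with $c=c(n,r,d,\kappa)$.*

*Proof.* We leave the last sentence to section 6. Scale the equations $F$ as in Lemma 3.3, and define $J_i$ by $dH+J_i\chi=dHB^i$. Let $V_i$ be the zero set of the $\nabla_jF$ with $|j|\le J_i$. Then $V=V_0\supset V_1\supset\cdots$, and all these varieties contain $x$.

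Starting from $V_{m+1}$, choose components $W_i$ of $V_i$ over $E$ with
$$x\in W_{m+1}\subset W_m\subset\dots\subset W_0.$$
They have finite stabilizers, because $x\in V^\circ$. Their dimensions are at most $m$, so $W_i=W_{i+1}$ for some $i\le m$.

By Lemmas 2.1 and 3.3 we have $h(W_i)\le\eta$ with $\eta=MdHB^i$. Also
$$J_{i+1}-J_i=dHB^i(B-1)/\chi\ge M^2\Lambda\eta/\chi.$$
By (3.1), the $\nabla_j$ with $|j|\le J_{i+1}-J_i$ take the equations of $V_i$ to multiples of equations of $V_{i+1}$. These vanish on $W_i=W_{i+1}$. So Lemma 4.2 gives $W_i=uZ$ as in (i). Since $x/u\in Z$, we have $uZ(x/u)\subset W_i\subset V$. ∎

## 6. Linear varieties

In this section the constants implied by $\ll$ depend only on $n,r,d,\kappa$. The saving for linear varieties comes from the following lemma on the equation $\xi_1+\xi_2=1$.

**Lemma 6.1.** *There is an effective $C=C(r,\kappa)$ with the following property. Let $G'\subset L^*$ be finitely generated of rank at most $r+1$, and put $R'=R(G')$. Suppose that $\xi_1,\xi_2\in L\setminus L^p$ satisfy*
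$$\xi_1+\xi_2=1,\qquad \xi_i=a_ig_iy_i^Q\quad(i=1,2).$$
*Here $a_i\in E^*$ with $h(a_i)\le\epsilon$, $g_i\in\widehat{G'}\cap E$, $y_i\in L^*$, and $Q$ is an integer with $Q\chi(G')\ge CR'^2$. Then $h(\xi_1)\le C(R'+\epsilon)$.*

*Proof.* Put $h=h(\xi_1)$ and suppose $h>C(R'+\epsilon)$ with $C$ large. Use the maximum norm on $\mathbf R^2$. For a function $f$ on places put $\|f\|=\sum_w\deg w\,|f(w)|$. Define
$$\mu(w)=(\operatorname{ord}_w\xi_1,\operatorname{ord}_w\xi_2),\qquad\delta(w)=(\operatorname{ord}_wa_1,\operatorname{ord}_wa_2).$$
Each $\mu(w)$ lies on one of the rays through $(1,0)$, $(0,1)$, $(-1,-1)$. We have $\|\mu\|=3h$ and $\|\delta\|\le4\epsilon$.

Let $\Sigma$ be the support of $\mu$. Some first derivative $\partial$ has $\partial\xi_1\ne0$, and then $\xi_1/\xi_2=-(\partial\xi_2/\xi_2)/(\partial\xi_1/\xi_1)$. So Lemma 3.2 gives Mason's inequality in the form
$$h\le\kappa+\deg\Sigma.\tag{6.1}$$

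By Minkowski's Second Theorem, $G'$ has a maximal independent set whose $\mathcal L$-lengths have product $\ll R'$. Let $\gamma$ be a longest member, of length $\lambda$, and put $f(w)=\operatorname{ord}_w\gamma$. (In rank zero take $\gamma=1$.) Let $S_1$ be the union of the supports of the other members. Then $\deg S_1$ is at most the sum of their squared lengths, so
$$\lambda\ll R',\qquad\deg S_1\ll R',\qquad\lambda\sqrt{\deg S_1}\ll R'.\tag{6.2}$$
For some fixed $\beta\in\mathbf Q^2$ we have
$$\mu(w)\equiv f(w)\beta+\delta(w)\pmod{Q\mathbf Z^2}\qquad(w\notin S_1).\tag{6.3}$$

By (6.1) and (6.2), $\deg(\Sigma\setminus S_1)\ge h/2$. Each of the inequalities
$$|\mu(w_0)|\le24,\qquad|f(w_0)|\le8\|f\|/h,\qquad|\delta(w_0)|\le1/4$$
fails only on a set of degree at most $h/8$. So some $w_0\in\Sigma\setminus S_1$ satisfies all three. By (3.3) we have $Q\ge C/(3\kappa)>25$, so (6.3) forces $f_0=f(w_0)\ne0$. Inverting $\gamma$ if necessary, we assume $f_0>0$. It follows that
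$$h\le f_0h\le8\|f\|,\qquad\chi(G')\le\kappa+\deg S_1+\|f\|\ll\|f\|.\tag{6.4}$$

Now take $w\notin S_1$ with $f(w)<0$. Eliminating $\beta$ from (6.3) gives
$$f_0\mu(w)+|f(w)|\mu(w_0)\equiv f_0\delta(w)+|f(w)|\delta(w_0)\pmod{Q\mathbf Z^2}.$$
No two of our rays are opposite, and one checks directly that the left side has norm at least $|f(w)|/2$. If the two sides are equal, we deduce $|f(w)|\le4f_0|\delta(w)|$. Otherwise
$$Q\le f_0(|\mu(w)|+|\delta(w)|)+25|f(w)|.$$
By (6.4), this second case occurs only on a set $S_2$ with $\deg S_2\ll\|f\|/Q$.

The places with $f(w)<0$ contribute exactly half of $\|f\|$. Using Cauchy–Schwarz on $S_1$ and $S_2$, we get
$$\tfrac12\|f\|\le\lambda\sqrt{\deg S_1}+\lambda\sqrt{\deg S_2}+4f_0\|\delta\|\ll R'+R'\sqrt{\|f\|/Q}+\|f\|\epsilon/h.$$
But $R'<h/C\ll\|f\|/C$, and $R'^2/Q\le\chi(G')/C\ll\|f\|/C$, and $\epsilon/h<1/C$. So $\|f\|\ll\|f\|/\sqrt C$, which is false for large $C$. ∎

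**Lemma 6.2.** *In Lemma 4.1 suppose that $D=1$, that $x\in W$, and that (ii) holds. Then $x$ lies on a linear $W'\subsetneq W$ over $E$ with*
$$h(W')\ll R^{\min\{2,\ \dim W-\dim W'\}}\,\eta.$$

*Proof.* Put $\epsilon=\eta/q$. The group $G'$ in (ii) has $R'\ll R\min\{1,\epsilon\}$. Let $J=C_1\Lambda\eta/\chi$, for a constant $C_1$ so large that
$$J\ge2q,\qquad \frac{J}{2q}\,\chi(G')\ge CR'^2.\tag{6.5}$$
This is possible because $q\chi\le M\Lambda\eta$ and $R'^2\ll R^2\epsilon$.

Write the equations $F$ of $W$ homogeneously, with $X_0=1$, and in solved form. Their coefficients are ratios of Grassmann coordinates. Let $W'$ be the zero set of the $\nabla_jF$ with $|j|\le J$. It contains $x$ and is unaffected by scaling the $F$. So Lemmas 2.1 and 3.3 give $h(W')\ll R^2\eta$.

One of the solved equations, say $\sum_{i\in I}a_iX_i=0$ with all $a_i\ne0$ and $a_{i_0}=1$, gives a vector $b=(a_ix_i/x_{i_0})_{i\in I}$ of level exactly $q$. The only linear forms supported on $I$ that vanish on $x^{-1}W$ are the multiples of $b$. Choose $\partial=\partial_{j_0}$ with $|j_0|=q$ and $\partial b\ne0$, say $\partial b_1\ne0$. Since $\partial b_{i_0}=0$, the form $\partial b$ does not vanish on $x^{-1}W$. By (3.4) it does vanish on $x^{-1}W'$. Thus $W'\ne W$, and we may assume $\dim W'=\dim W-1$.

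Then every $\partial_jb$ with $0<|j|\le J$ is a combination of $b$ and $\partial b$. Looking at the coordinate $i_0$, we see that it is a multiple of $\partial b$. Further, $W'$ is cut out of $W$ by $\sum a_i\omega_iX_i=0$, where $\omega_i=\partial b_i/b_i\in E$. So it suffices to prove $h(\xi)\ll R\eta$ for each $\xi=\omega_i/\omega_1$ other than 0 and 1.

Put $\gamma=\partial b_i/\partial b_1$ and $\gamma'=b_i-\gamma b_1$. We have $\partial_jb_i=\gamma\,\partial_jb_1$ for $0<|j|\le J$. By (3.1), the series
$$T(\partial b_i)-\gamma T(\partial b_1)=(T(\gamma)-\gamma)\,T(\partial b_1)$$
has order greater than $J-q$. Hence $\nu(\gamma)>J/2$, and then also $\nu(\gamma')>J/2$. Now
$$\xi=\gamma b_1/b_i,\qquad1-\xi=\gamma'/b_i.$$
So $\nu(\xi)\ge q$. Equality holds, for otherwise $b_i$ and $b_1$ would have level greater than $q$.

Let $qQ$ be the least element of $p^{\mathbf Z}$ exceeding $J/2$. By Lemma 3.1(b),
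$$\xi\in(a_1/a_i)(\hat G\cap E)L^{*qQ},\qquad 1-\xi\in(1/a_i)(\hat G\cap E)L^{*qQ}.$$
By (6.5), Lemma 6.1 applies to the $q$th roots of $\xi$ and $1-\xi$. It gives $h(\xi)\le qC(R'+\epsilon)\ll R\eta$. ∎

We can now finish the Main Estimate for $D=1$. Start with $W=V$ and $\eta=MH$, and apply Lemma 6.2 until case (i) of Lemma 4.1 occurs. This must happen, since the dimension falls at each step and $x^{-1}\{x\}$ has infinite level. The total fall is at most $m$, so at the end $\eta\le MH(cR)^m$. Case (i) then supplies the required $u$.

## 7. Inseparability

In $\hat G$ a bound for the height does not imply finiteness, even modulo constants. We therefore show that highly inseparable points are not rigid. This time we use an ascending chain.

**Lemma 7.1.** *Let $V$ be defined by polynomials over $L$ of degree at most $D$. Let $x\in V^\circ\cap\hat G^n$, with $\dim_xV\le m$ and $\nu(x)\le B^{-m-1}$. Then $x$ is not rigid.*

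*Proof.* After applying a power of Frobenius, we can assume that $\nu(x)=1$ and that the coefficients of the equations have level at least $B^{m+1}$. Put $J_i=(B^i-1)/\chi$ and $\ell=T(x)/x$. Let $U_i$ be the space of polynomials $F$ over $E$, of degree at most $D$, such that $F(\ell)$ has order greater than $J_i$.

This space is defined by linear equations in at most $M$ unknowns. Their coefficients are coefficients of the series $\ell^e$. By Lemma 3.2 and Cramer's Rule, $U_i$ has a basis of height at most $MJ_i\chi\le MB^i$. So the components of its zero set have height at most $\eta_i=M^2B^i$.

These zero sets increase with $i$ and contain the identity $1$. Choose components over $E$ with $1\in W_0\subset\dots\subset W_{m+1}$. If $F$ is an equation of $V$, then applying $T$ to $F(x)=0$ shows that $F(x\ell)$ has order at least $B^{m+1}>J_{m+1}$. So $F(xX)$ lies in the $\overline K$-span of $U_{m+1}$, and $xW_{m+1}\subset V$. Therefore the $W_i$ have finite stabilizers, and $W_i=W_{i+1}$ for some $i\le m$.

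Form $\nabla'$ with $x^{-1}$ in place of $x$. For any polynomial $F$, write $F(x^{-1}X)=\sum b_eX^e$. Then
$$F(\ell)=\sum b_eT(x^e),\qquad(\nabla'F)(1)=\sum T(b_e)x^e.$$
By Lemma 3.1(a), $U_i$ is therefore also defined by the conditions $(\nabla'_jF)(1)=0$ for $|j|\le J_i$. So by (3.1), $\nabla_j'U_{i+1}\subset U_i$ whenever $|j|\le J_{i+1}-J_i$. Also $J_{i+1}-J_i\ge M^2\Lambda\eta_i/\chi$.

Lemma 4.2, applied to $U_{i+1}$ and $x^{-1}$, now gives $W_i=uZ$ with $\nu(x^{-1}u^{-1})>1$. The point $z=u^{-1}$ lies on $Z$, and it is non-constant because $\nu(x)=1$. Finally $xz^{-1}Z(z)\subset xW_i\subset V$. ∎

## 8. Proof of Theorems 1 and 2

We begin with Theorem 2, and first remove cosets in the usual way (compare [BZ]). Let $x\in V(\hat G)$, and let $A$ be a subtorus of greatest dimension with $xA\subset V$. Split each equation of $V$ into subsums, according to the restrictions of its monomials to $A$. The subsums define $\{y:yA\subset V\}$. By maximality, $A$ is the identity component of the group on which the monomials within each subsum agree.

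By setting $\dim A$ suitable coordinates equal to 1, we get a subtorus $A'$ such that $A'\times A\to\mathbf G_{\rm m}^n$ is an isogeny. Write $x=x'\sigma$ with $x'\in A'(\hat G)$ and $\sigma\in A(\hat G)$. The variety
$$V'=\{y\in A':yA\subset V\}$$
has equations of degree at most $D$ and height at most $H$. Its dimension is at most $m-\dim A$, and $x'\in V'^\circ$.

By a *splitting* of length $s$ we mean a factorization $x'=yz_1\cdots z_s$ in $\hat G^n$, with all $z_i$ non-constant, such that
$$yZ_1\cdots Z_s\subset V',\qquad Z_i=Z(z_i).$$
For any splitting and any irreducible $Y\ni y$ with $YZ_1\cdots Z_s\subset V'$, we claim that
$$Y\text{ has finite stabilizer, and }\ \dim Y+s\le m-\dim A.\tag{8.1}$$
Indeed, the closure $Y_i$ of $YZ_1\cdots Z_i$ has a translate through $x'$ inside $V'$, so its stabilizer is finite. If $\dim Y_{i+1}=\dim Y_i$, then $Y_iz=Y_{i+1}$ for all $z\in Z_{i+1}$, which is therefore impossible. This proves (8.1). A dimension count of this kind also appears in [CGSZ].

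There is a splitting of length zero, so by (8.1) there is one of greatest length $s$. Fix it, and put $m_0=m-s-\dim A\ge0$. We show that all its factors are bounded.

Put $\pi_0=y$ and $V_0=\{v:vZ_1\cdots Z_s\subset V'\}$. This variety is defined by the polynomials $F(\zeta X)$, with $F$ an equation of $V'$ and $\zeta\in Z_1(k)\cdots Z_s(k)$. These have degree at most $D$ and height at most $H$. By (8.1) we have $y\in V_0^\circ$ and $\dim_yV_0\le m_0$. By maximality, $y$ is rigid on $V_0$.

So for the point $u$ given by the Main Estimate, $y/u$ is constant. This proves (b) for $\pi_0$, and shows that $\pi_0^N\in E^n$ with $N\le M$. Lemma 7.1 gives $\nu(\pi_0)>B^{-m_0-1}$. As $E\cap L_s=L$, we get (c) for $\pi_0$.

Next write $z_1=\pi_1^{q_1}$ with $q_1=\nu(z_1)$, so that $\nu(\pi_1)=1$. Expand the polynomials $F(y\zeta X)$, for $\zeta\in Z_2(k)\cdots Z_s(k)$, in a basis of $\overline K$ over $k$. The resulting polynomials over $k$ have degree at most $D$. They define the largest variety $V_1$ over $k$ with $yV_1Z_2\cdots Z_s\subset V'$, and this contains $Z_1$. By (8.1) for the splitting $(yz_1)z_2\cdots z_s$, we have $z_1\in V_1^\circ$ and $\dim_{z_1}V_1\le m_0+1$.

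Let $\tilde V_1$ be obtained from $V_1$ by taking $q_1$th roots. Apply the Main Estimate to $\pi_1\in\tilde V_1$, with $H=1$. We get $u$ with $uZ(\pi_1/u)\subset\tilde V_1$, and $u$ is non-constant because $\nu(\pi_1/u)>1$. As $\tilde V_1$ is defined over $k$, we even have $Z(u)Z(\pi_1/u)\subset\tilde V_1$.

If $\pi_1/u$ were non-constant, then $z_1=u^{q_1}(\pi_1/u)^{q_1}$ would lengthen the splitting. So $\pi_1/u$ is constant, which gives (b) for $\pi_1$. Also $\pi_1^N$ is defined over $E\cap L_s=L$, which gives (c). The same argument applies to $z_2,\dots,z_s$. The refinements for $D=1$ come from those in the Main Estimate. This proves Theorem 2.

For the Corollary, note that $\hat G\cap L=k^*\sqrt G$ by Hilbert's Theorem 90. So (b) and (c) leave an effectively computable finite set of $\pi_i$ modulo constants. There are also only finitely many $A$. Choose representatives, and choose $f$ so that all their $Z(\pi_i)$ are defined over $\mathbf F_{p^f}$. For each choice of $\pi_0,\dots,\pi_s,A$ and of residues $j_i$ modulo $f$, let $Y$ be the variety of constant $\zeta$ with
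$$\zeta\pi_0Z(\pi_1^{p^{j_1}})\cdots Z(\pi_s^{p^{j_s}})A\subset V.$$
It can be computed by elimination. The resulting sets lie in $V(\hat G)$, and by Theorem 2 they cover it.

To prove Theorem 1, take $x\in V(G)$. Apply the above with $D=1$ and the group $\sqrt G$, and put $R_0=R(\sqrt G)$. Now $A$ is defined by equations $X_i=X_j$ and $X_i=1$. Each coordinate of $\sigma$ is 1 or a coordinate of $x$, so $\sigma\in A(G)$. After moving constants into $\pi_0$, we can assume that $\pi_1,\dots,\pi_s$ are defined over $\sqrt G$.

Let $p^a$ be the $p$-part of the exponent of $\sqrt G/G$. Constants have order prime to $p$, so $p^aR_0\le R(G)$. Absorb into $\pi_0$ every factor $\pi_i^{q_i}$ with $q_i<p^a$. For the remaining factors write
$$q_i=q_i'q^{l_i},\qquad p^a\le q_i'\le p^aq/p,\qquad l_i\ge0,$$
and replace $\pi_i$ by $\pi_i^{q_i'}$. Then (b) yields (1.1).

Now $\pi_0$ is defined over $\sqrt G$, because $x$ and all the other factors are. For $i\ge1$, the point $\pi_i^{q-1}$ is defined over $G$. Also $Z(\pi_i)$ is defined over $\mathbf F$, so it equals $Z(\pi_i^{q^l})$ for every $l$. Hence
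$$\pi_0\pi_1\cdots\pi_s\in G^n,\qquad\pi_i^{q-1}\in G^n\ \ (i\ge1),\qquad\pi_0Z(\pi_1)\cdots Z(\pi_s)A\subset V.\tag{8.2}$$
These conditions imply that $(\pi_0,\dots,\pi_s)_qA(G)$, which contains $x$, lies in $V(G)$. Only finitely many data satisfy (1.1), and (8.2) can be tested for each of them. This proves Theorem 1.

## 9. Limitation results

Suppose that $G$ has positive rank and that $x=\pi_0\pi_1^{q^{l_1}}\cdots\pi_s^{q^{l_s}}\sigma$ lies in a set $(\pi_0,\dots,\pi_s)_qA(G)\subset V$, with the $\pi_i$ over $\hat G$. The closure of the $q$-Frobenius orbit of a point $z$ is invariant under that Frobenius. So it is defined over $k$ and contains $Z(z)$. Thus $xz^{-1}Z(z)\subset V$ for each $z=\pi_i^{q^{l_i}}$, and also for each $z\in A(G)$.

If $x$ is rigid, it follows that $\pi_1,\dots,\pi_s$ are constant, $A$ is trivial, and $h(\pi_0)=h(x)$. The same holds for the factorizations in Theorem 2. We now prove Theorem 3.

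For (a), take $\alpha\in\mathbf F_{p^2}\setminus\mathbf F_p$ and put $\beta=\alpha^p$. Let $P\ge3$ be a power of $p$ with odd exponent, so that $\alpha^P=\beta$ and $\beta^P=\alpha$. Let $G$ be generated by $\mathbf F_{p^2}^*$ and
$$t+\alpha,\qquad g=\frac t{t+\beta},\qquad v=t^P-t.$$
The orders at $-\alpha,-\beta,1$ show that $G=\sqrt G$ has rank 3. Hadamard's inequality gives $R(G)\le3P$, also with the normalization of [DM]. By Lemma 2.2, $R(G)\to\infty$ with $P$.

Put
$$y_j=t^{P^j}\quad(0\le j<m),\qquad y_m=\big(g(t+\alpha)^P\big)^{P^{m-1}},\qquad y_{m+1}=0,$$
and $x_j=y_j-y_{j+1}$ for $0\le j\le m$. Then $x_j=-v^{P^j}$ for $j\le m-2$, while $x_{m-1}=-(gv)^{P^{m-1}}$ and $x_m=y_m$. So $x=(x_0,\dots,x_m)$ is defined over $G$, and
$$x_0+\dots+x_m=t,\qquad h(x)\ge P^m.$$
We show that $x$ is rigid on this hyperplane. Raising everything to the power $H$, for any positive integral power $H$ of $p$, then gives (a).

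Suppose that $xz^{-1}Z(z)$ lies in the hyperplane, with $z\in\hat G^{m+1}$ of finite level $Q$. Since $T(z)$ satisfies the equations of $Z(z)$, we have $\sum x_jT(z_j)/z_j=t$. The coefficient of $\tau^Q$ gives $\sum x_j\omega_j^Q=0$, where the $\omega_j$ are the logarithmic derivatives of the $z_j^{1/Q}$. They are not all zero. They lie in the $\mathbf F_p$-span $\Omega$ of
$$\frac1{t+\alpha},\qquad\frac\beta{t(t+\beta)},\qquad\frac1v,$$
whose degrees at infinity are $-1,-2,-P$. With $\theta_0=\omega_0$ and $\theta_j=\omega_j-\omega_{j-1}$, we get a non-trivial relation
$$\theta_0^Qy_0+\dots+\theta_m^Qy_m=0\qquad(\theta_j\in\Omega,\ Q\in p^{\mathbf Z}).\tag{9.1}$$
If $\theta_i$ is the first non-zero coefficient, then $i<m$. Taking $P^i$th roots gives a relation of the same shape with $m-i$ in place of $m$. So we may assume $\theta_0\ne0$.

If $Q>1$, then (9.1) makes $t$ a $p$th power in $L$ when $m\ge2$. When $m=1$ it makes $y_1/y_0=(t+\alpha)^P/(t+\beta)$ a $p$th power. Both are false.

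If $Q\le1$, then a non-zero term with index $j$ has degree in $[P^j-P,P^j)$. A last non-zero term with $j\ge2$ would dominate all the others. So only $j=0,1$ occur, and
$$P-1=Q(\deg\theta_0-\deg\theta_1).$$
This forces $Q=1$, $\deg\theta_0=-1$ and $\deg\theta_1=-P$. Then $\theta_0$ has a pole at $-\alpha$, whereas $\theta_1y_1/y_0$ has none. This contradiction proves (a).

A variant shows that the exponent $m$ is needed in the second inequality of (1.1) as well, for $m\ge2$. Replace $y_0$ by $g^P(t+\alpha)\in G$, so that $x_0=-g^Pv$. Then $x^*=x/y_0$ is a point over $G$ with coordinate sum 1 and height at least $P^m-1$. In (9.1) we must have $\theta_0\ne0$, by what was just proved. Then $Q\le1$, because $y_1,\dots,y_m$ are $p$th powers and $y_0$ is not.

So if $x^{*p^l}$ lies in a family of solutions as in Theorem 1, then $A$ is trivial and $q^{l_i}\le p^l$ for each non-constant $\pi_i$ with $i\geq1$. Letting $l\to\infty$, we see that one of the finitely many families has $h(\pi_1)+\dots+h(\pi_s)\ge P^m-1$.

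For (b), take $\gamma\in\mathbf F_{p^2}\setminus\{0,1\}$, and let $P>1$ and $H\ge1$ be powers of $p^2$. Let $G$ be generated by $\mathbf F_{p^2}^*$ and
$$t,\qquad1-t,\qquad v=\frac{t^P-t}{t^P-\gamma t}.$$
The function $v$ has $P-1$ simple zeros and $P-1$ simple poles. So $G=\sqrt G$ has rank 3 and $R(G)^2\le6P$. Again $R(G)\to\infty$ with $P$.

With $X_0=t^H$, the equations
$$X_i-X_{i-1}=Y_i(X_i-\gamma X_{i-1}),\qquad X_i+Y_i'=1\qquad(i=1,\dots,m)$$
have height $H$ and define an $m$-dimensional variety $V\subset\mathbf G_{\rm m}^{3m}$. It contains the point $x$ given by
$$X_i=t^{HP^i},\qquad Y_i=v^{HP^{i-1}},\qquad Y_i'=(1-t)^{HP^i},$$
and $h(x)\ge HP^m\ge H(R(G)/3)^{2m}$.

Suppose that $xz^{-1}Z(z)\subset V$ with $z$ non-constant. Let $i$ be the first index for which the corresponding triple of coordinates of $z$ is non-constant. On $xz^{-1}Z(z)$ the coordinate $X_{i-1}$ has the fixed value $a=t^{HP^{i-1}}$. So the projection to $(X_i,Y_i,Y_i')$ is dense in a curve isomorphic to $\mathbf P_1\setminus\{0,1,\infty,a,\gamma a\}$.

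This curve is then a translate of a curve over $k$, so the cross-ratios of its missing points lie in $k$. But $a\notin k$ is one of them. Hence $x$ is rigid, and Theorem 3 is proved.
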